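\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}

\title{Complex ellipsoids and tangent disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arocha, Bracho and Montejano proved that a convex body in $\C^n$ whose complex line sections are disks is a complex ellipsoid. A short proof is given, which uses only a diameter of the body and the fact that disks internally tangent to a circle at the same point are nested.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{complex ellipsoid} is a set obtained from the unit ball of $\C^n$ by an invertible complex affine map. A complex line that meets such a set does so in a disk or a point. Arocha, Bracho and Montejano \cite[Theorem~3.1]{ABM} discovered that no other convex body has this property. Their theorem is surveyed in \cite{ABM2}, and Saroglou and Wannerer \cite{SW} extended it to quaternionic spaces.

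The proof in \cite{ABM} and \cite{ABM2} has two parts. In $\C^2$, it studies the points where the body touches its circumscribed ellipsoid of minimal volume. It relies on the uniqueness of that ellipsoid \cite{ABM3}, and on a topological classification of the subsets of $\mathbb{S}^3$ that are closed under joining points by complex lines. In higher dimensions, it needs a complex version of Rogers' theorem on homothetic sections, and a characterization of ellipsoids from \cite{BM}. Bracho and Montejano \cite{BM2} later applied the theorem in projective space, and they mention an alternative proof in an appendix to that paper. I have not been able to consult that appendix, so the comparison made here does not cover it.

The purpose of this note is to prove the theorem (Theorem~\ref{main}) by one elementary argument that works in every dimension. It uses no extremal ellipsoid, no topology beyond the existence of a diameter, and no other characterization of ellipsoids. A diameter of the body spans a circle on its boundary. The lines that meet this circle show that the sections orthogonal to the diameter are complex multiples of one another, and Pythagoras' theorem gives the factor.

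Section~2 contains the one fact of plane geometry that is needed, and Section~3 contains the proof. In Section~4 we see why the argument fails over the real numbers and survives over the quaternions.

Two ingredients have antecedents. Starting from a diameter is a classical device, as in the folklore proof that a body in $\mathbb{R}^3$ with circular plane sections is a ball. In \cite[Section~2.2]{ABM2} it is combined with induction on the orthogonal hyperplane, for bodies already known to be real ellipsoids with complex symmetry. Also, Lemma~3.2 of \cite{ABM} exploits the rigidity of two nested disks that share two boundary points. Here we exploit disks that share one.

Until Section~4, lines, linear maps and ellipsoids are complex. A \emph{convex body} is a compact convex set with interior points. Disks are closed, and a point counts as a disk of radius zero. We write $B^n$ for the closed unit ball of $\C^n$, $\D$ for $B^1$, and $\mathbb{S}^1$ for the unit circle. A parametrization $s\mapsto p+sv$ of a line is a similarity, so a subset of the line is a disk exactly when its set of parameters is a disk in $\C$.

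\section{Tangent disks}

Let $\Gamma$ be the circle with diameter $[0,1]$, with the point $1$ removed:
$$\Gamma=\{\,t\in\C \mid \operatorname{Re}t=|t|^2,\ t\neq 1\,\}.$$
Its points are the numbers $r^2\pm i\,r\sqrt{1-r^2}$ with $0\le r<1$, and these have modulus $r$. Thus $\Gamma$ is invariant under conjugation, its only real point is $0$, and every modulus in $[0,1)$ occurs on it. Moreover,
\begin{equation}\label{pyth}
|1-t|=\sqrt{1-|t|^2}\qquad\text{for } t\in\Gamma.
\end{equation}

The following lemma is an instance of the familiar nesting of horodisks.

\begin{lema}\label{disks}
A disk $D$ with $1\in D\subset\D$ contains either all of $\Gamma$ or none of it.
\end{lema}

\begin{proof}
If $D$ has center $a$ and radius $\rho$, then $1\le |a|+|1-a|\le |a|+\rho\le 1$. Equality holds throughout, so $a\in[0,1]$ and $\rho=1-a$. For $t\in\Gamma$ we get
$$|t-a|^2-\rho^2=(2a-1)(1-|t|^2),$$
whose sign does not depend on $t$.
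\end{proof}

\section{Bombons by means of a diameter}

We come to the theorem of Arocha, Bracho and Montejano.

\begin{teo}\label{main}
A convex body in $\C^n$ is an ellipsoid if and only if each of its non-empty line sections is a disk.
\end{teo}

The necessity is immediate. Any line can be written as $s\mapsto p+sv$ with $v$ a unit vector orthogonal to $p$, and then it meets $B^n$ where $|s|^2\le 1-\|p\|^2$. The property passes to ellipsoids because invertible affine maps carry parametrized lines to parametrized lines.

For the sufficiency, we borrow a name from \cite{ABM} and call a non-empty compact set $K\subset\C^n$ a \emph{bombon} if each of its non-empty line sections is a disk. Unlike \cite{ABM}, we do not require interior points. We shall prove by induction that
\begin{equation}\tag{$*$}\label{star}
\text{\emph{every bombon in $\C^n$ has the form $c+A(B^n)$,}}
\end{equation}
where $c\in\C^n$ and $A:\C^n\to\C^n$ is linear, possibly singular. This is enough, since $A$ must be invertible when the bombon has interior points.

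Write the points of $\C^n$, $n\ge2$, as $(z,w)\in\C\times\C^{n-1}$, and define the \emph{slices} of $K$ by
$$K_z=\{\,w\in\C^{n-1}\mid (z,w)\in K\,\}.$$

\begin{lema}\label{slices}
Let $K$ be a bombon of diameter $2$ that contains $(1,0)$ and $(-1,0)$. Then:
\begin{enumerate}
\item[(a)] $K_z=\{0\}$ for $|z|=1$, and $K_z$ is empty for $|z|>1$;
\item[(b)] $K_{\xi t}=(1-t)K_0$ for all $\xi\in\mathbb{S}^1$ and $t\in\Gamma$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) The line $\C\times\{0\}$ meets $K$ in a disk of diameter at most $2$ that contains $(\pm1,0)$. This disk can only be $\D\times\{0\}$. Hence any $(z,w)\in K$ with $z\ne0$ is within distance $2$ of the point $(-z/|z|,0)\in K$, that is,
$$(|z|+1)^2+\|w\|^2\le4.$$
So $|z|\le 1$, and $|z|=1$ forces $w=0$.

(b) Take any $w\in\C^{n-1}$, and consider the section of $K$ by the line through $(0,w)$ and $(\xi,0)$. Its set of parameters is
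$$D=\{\,s\in\C\mid (\xi s,\,(1-s)w)\in K\,\}.$$
By (a), $1\in D\subset\D$, and $D$ is a disk because $K$ is a bombon. Both $0$ and $t$ lie on $\Gamma$, so Lemma~\ref{disks} says that $0\in D$ if and only if $t\in D$. In other words, $w\in K_0$ if and only if $(1-t)w\in K_{\xi t}$. As $t\neq1$, this is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove \eqref{star}, which is clear for $n=1$ and for a single point. Let $K\subset\C^n$, $n\ge2$, be a bombon with more than one point. By compactness, it has two points at maximal distance. Translations, unitary maps and dilations affect neither the hypothesis nor the conclusion, so we may take these points to be $(\pm1,0)$. Then Lemma~\ref{slices} applies.

The slice $K_0$ contains $0$, and it is a bombon in $\C^{n-1}$. By induction, $K_0=c+E$ with $E=A(B^{n-1})$ and $A$ linear. Note that $\lambda E=|\lambda|E$ for every $\lambda\in\C$. Given $|z|<1$, let $t$ be any point of $\Gamma$ with $|t|=|z|$. Then $z=\xi t$ for some $\xi\in\mathbb{S}^1$, and Lemma~\ref{slices}(b) together with \eqref{pyth} gives
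\begin{equation}\label{formula}
K_z=(1-t)\,c+\sqrt{1-|z|^2}\;E.
\end{equation}
The same formula holds with $\bar t$ in place of $t$. Hence the non-empty bounded set $K_z$ is invariant under translation by $(t-\bar t)c$, and this vector must vanish. Taking $z\ne0$, so that $t$ is not real, we find $c=0$.

Now \eqref{formula} and Lemma~\ref{slices}(a) describe all the slices of $K$, and they yield
$$K=\{\,(z,Au)\mid |z|^2+\|u\|^2\le1\,\}.$$
This is a linear image of $B^n$.
\end{proof}

\section{Real and quaternionic scalars}

Over the real numbers, every convex body meets lines in segments, so the theorem is false for $n\geq 2$. The proof shows where the difference lies: the real version of $\Gamma$ is the single point $0$, and Lemma~\ref{slices}(b) then says nothing.

Over the quaternions, the same proof gives the following result of Saroglou and Wannerer \cite[Theorem~3.3]{SW} directly. We regard $\HH^n$ as a right vector space, with lines $s\mapsto p+vs$. A quaternionic ellipsoid is the image of the unit ball under an invertible $\HH$-affine map.

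\begin{teo}
A convex body in $\HH^n$ is a quaternionic ellipsoid if and only if each of its non-empty sections by quaternionic lines is a point or a $4$-dimensional Euclidean ball.
\end{teo}

\begin{proof}
Repeat Sections~2 and~3 with balls of $\HH$ in place of disks, unit quaternions in place of $\mathbb{S}^1$, and scalars written on the right of vectors. The equation that defines $\Gamma$ now gives a punctured $3$-sphere, whose points are $r^2+q\,r\sqrt{1-r^2}$ with $0\le r<1$ and $q$ an imaginary unit. Formula \eqref{pyth} and the proof of Lemma~\ref{disks} are unchanged. The line in Lemma~\ref{slices}(b) becomes $s\mapsto(\xi s,\,w(1-s))$, and it gives $K_{\xi t}=K_0(1-t)$. The $\HH$-linear isometries are transitive on unit vectors, so a diameter can be normalized as before. Finally, $E\lambda=E|\lambda|$ for all $\lambda\in\HH$, and $c(t-\bar t)=0$ for a non-real $t$ again forces $c=0$.
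\end{proof}

\end{document}
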